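\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathcal F}}
\newcommand{\oF}{\overline{\mathcal F}}
\newcommand{\whF}{{\widehat{\mathcal F}}}
\newcommand{\whM}{{\widehat M}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fz}{{\mathfrak z}}
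\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\SO}{{\mathbf{SO}}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Localization for taut Riemannian foliations]{Localization of Basic Characteristic Numbers for All Taut Riemannian Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We localize the basic characteristic numbers of an arbitrary complete, taut, transversely oriented Riemannian foliation with compact space of leaf closures. The structural algebra need not be abelian, and the Molino sheaf need not have any nonzero global section. The formula is a sum over isotropy strata. Each term pairs the polynomial part of the Atiyah-Bott-Berline-Vergne integrand with a Pfaffian class of the stratum. If the monodromy is inner up to a compact group, we determine the smallest set that carries the transverse integral. It consists of the points whose isotropy algebra contains a coadjoint stabilizer, and for a Killing foliation it is the union of the closed leaves.
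\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Bott \cite{Bott} computed the Pontryagin numbers of a manifold from the zeros of a Killing field. Berline and Vergne \cite{BV} and Atiyah and Bott \cite{AB} recognized his formula as a case of localization in equivariant cohomology. T\"oben \cite{Toeben} carried this over to Riemannian foliations. He defined basic characteristic numbers for every taut, transversely oriented Riemannian foliation with compact space of leaf closures, and he localized them to the closed leaves when the foliation is Killing, that is, when its Molino sheaf is constant. Goertsches, Nozawa and T\"oben \cite{GNT} made the constants in this formula explicit and applied it to secondary invariants. Lin and Sjamaar \cite{LS} proved a formula for taut foliations equipped with an isometric transverse action of an abelian Lie algebra, localizing to the fixed leaves of that action.

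All these results need globally defined transverse Killing fields. A general Riemannian foliation only comes with local ones. They form a Lie algebra $\fg$, which may be nonabelian, and they have monodromy. The closed leaves then no longer suffice: in Section \ref{sec:examples} we give a taut foliation of a compact manifold, with $\fg$ abelian, that has a nonzero basic Pontryagin number and no closed leaf. Our aim is a localization formula that holds whenever the basic characteristic numbers are defined.

Let $\F$ be a complete, taut, transversely oriented Riemannian foliation of codimension $q$ on $M$, with $M/\oF$ compact. Let $W$ be Molino's basic manifold, on which $K=\SO(q)$ acts, and let $\TT\subset K$ be a maximal torus. A class $\alpha\in H_K(W)$ determines an equivariant basic class $c(\alpha)$. All basic characteristic classes arise in this way, and for a Killing foliation so do all equivariant basic classes. A \emph{stratum} $S\subset W$ is a component of the set of points with a given $\TT$-isotropy algebra $\fh$. The orbifold $S/\TT$ is a space of leaf closures in the flag bundle of $\nu\F$, and $\fh$ is their isotropy algebra in $\fg$. We write $e_S$ for the equivariant Euler class of the normal bundle of $S$, and $\Delta$ for the normalized product of the positive roots of $K$.

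The formula has two more ingredients. The first is the \emph{polynomial part} $[\ \cdot\ ]_+$ of a rational function on $\fh$, taken with respect to an inner product. The second is the \emph{Pfaffian class} $\Pf_S$, which we introduce here. It is a compactly supported class on $S/\TT$ whose coefficients are constant coefficient differential operators on $\fh$, and it is built from the Molino sheaf along the closure of $S$.

\begin{thm*}[Localization formula]
For every $\alpha\in H_K(W)$ we have
$$
\int_\F c(\alpha)=\sum_S\int_{S/\TT}\Big\langle\Big[\frac{(\Delta\alpha)_S}{e_S}\Big]_+,\ \Pf_S\Big\rangle .
$$
If $\fg\neq0$, then only strata with nonzero isotropy algebra contribute.
\end{thm*}

For Killing foliations this gives back the formula of \cite{Toeben,GNT}, see Remark \ref{rem:killing}. It is natural to ask which set takes the place of the closed leaves in general. We say that $\F$ has \emph{bounded outer monodromy} if the monodromy group of the Molino sheaf lies in $\Int(\fg)K_0$ for a compact group $K_0\subset\Aut(\fg)$. This holds for Killing foliations, and it holds whenever $\fg$ is semisimple. Let $\fg_x$ be the isotropy algebra at $x\in M$, let $\fg_\eta$ be the coadjoint stabilizer of $\eta\in\fg^*$, and put
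$$
\Sigma=\{x\in M\mid \fg_\eta\subset\fg_x\ \text{for some}\ \eta\in\fg^*\}.
$$

\begin{thm*}
If $\F$ has bounded outer monodromy, then $\Sigma$ is the smallest closed saturated set to which $\int_\F\circ\, c$ localizes. In particular, all basic characteristic numbers vanish if $\Sigma$ is empty.
\end{thm*}

For abelian $\fg$ the set $\Sigma$ is the union of the closed leaves. For semisimple $\fg$ it is the set of points whose isotropy algebra contains a Cartan subalgebra of $\fg$. When $\Sigma$ consists of finitely many leaf closures, Corollary \ref{cor:isolated} gives the numbers in terms of weights and roots, with all constants. The example mentioned above shows that the second theorem is false without its hypothesis. For unbounded outer monodromy the first theorem still computes the numbers, but we do not determine whether a smallest localizing set exists.

Several tools are borrowed. The polynomial part is that of Guo, Paycha and Zhang \cite{GPZ}; a version of it is due to Berline and Vergne. Distributing a class over strata by means of inner products is an idea from toric geometry \cite{PT,BV2}. The passage to $\TT$ by means of $\Delta$ is standard, compare \cite{Martin}. The cut-off form in the proof of the main theorem is of the kind used by Paradan \cite{Paradan}. The invariance argument in Lemma \ref{lem:lie} follows Moore and Wolf \cite{MW}.

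In Section \ref{sec:molino} we recall Molino's theory and transverse integration. Polynomial parts and Pfaffian classes are the subject of Section \ref{sec:pfaffian}. The localization formula is proved in Section \ref{sec:localization}. Section \ref{sec:bounded} treats bounded outer monodromy and contains the examples. In the appendix we construct the collapsing maps that are needed to define the Pfaffian classes.

\section{The Molino bundle and transverse integration}\label{sec:molino}
Throughout, $M$ is connected, $\F$ is a transversely oriented taut Riemannian foliation of codimension $q$ with a complete bundle-like metric, and $M/\oF$ is compact.

\subsection{Molino bundle}
We use the following facts from \cite{Molino}, see also \cite[Section 3]{Toeben}. The $K$-bundle $\whM\to M$ of oriented orthonormal frames of $\nu\F$ carries a transversely parallelizable foliation $\whF$. Its leaf closures are the fibers of a $K$-equivariant fibration $\rho:\whM\to W$ onto a compact manifold, and $W/K=M/\oF$. Basic functions on $\whM$ are functions on $W$. We regard forms on $W$ as basic forms on $\whM$, and we put $\cV=\ker d\rho/T\whF$.

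The Molino sheaf is a locally constant sheaf of Lie algebras of local transverse fields on $\whM$. Its sections, the \emph{Molino fields}, are lifts of local transverse Killing fields of $M$ and commute with all global transverse fields. Hence they preserve every global basic tensor. Evaluation at $u\in\whM$ identifies the stalk $\fg$ with $\cV_u$. We write $Z^*$ for the field given by $Z\in\fg$, and $Y^*$ for the fundamental field of $Y\in\fk$. If $u$ lies over $w\in W$ and over $x\in M$, then
$$
j=j_u:\fk_w\to\fg_x,\qquad (jY)^*_u=Y^*_u,
$$
is a linear isomorphism of the isotropy algebras. Let $\fa$ be the space of global Molino fields. It may be zero.

\subsection{Transverse integration}
Let $k=\dim\fg$. As in \cite{Toeben}, \emph{taut} means that the $k$-th exterior power of the Molino sheaf has a nonzero global section $Z_1\wedge\dots\wedge Z_k$. We fix one. It is preserved by the Molino fields, so $\fg$ is unimodular. Following Sergiescu \cite{Sergiescu} we define
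$$
\rho_\#:\Omega(\whM,\whF)\to\Omega(W),\qquad \rho_\#\gamma=\gamma(\,\cdot\,,\dots,\,\cdot\,,Z_1^*,\dots,Z_k^*).
$$
This map is left $\Omega(W)$-linear and commutes with $d$ and with $\iota_Y$ for $Y\in\fk$. It has the following evident property.
\begin{equation}\label{eq:kill}
\begin{gathered}
\text{If $\iota_{v_1}\cdots\iota_{v_r}\gamma_u=0$ for linearly independent $v_1,\dots,v_r\in\cV_u$,}\\
\text{then $\rho_\#\gamma$ vanishes at $\rho(u)$.}
\end{gathered}
\end{equation}
We orient $\nu\whF$ as $\nu\F\oplus\fk$, and we orient $W$ so that $\rho_\#$ preserves positivity.

Fix $X\in\fa$ and put $d_X=d-\iota_{X^*}$. On basic forms $d_X^2=0$ and $\rho_\#d_X=d\rho_\#$. All our formulas depend polynomially on $X$. Characteristic numbers are obtained at $X=0$.

Let $L$ be a closed connected group with $\TT\subset L\subset K$, and let $\vartheta$ be a basic connection on $\whM\to\whM/L$ with curvature $\Omega_\vartheta$. Let $\nu(\vartheta)$ be the volume element of $L$ of total mass one, composed with $\vartheta$. For an $L$-basic form $\omega\in\Omega(\whM,\whF)$ put
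$$
I^L(\omega)=\int_W\rho_\#(\omega\wedge\nu(\vartheta)).
$$
The top degree part of the integrand does not depend on $\vartheta$, and $I^L$ vanishes on $d_X$-exact forms by the theorem of Stokes. We have $I^K=\int_\F$, and we abbreviate $I=I^\TT$. In the same way we define $I^L_S$ and $I_S$ for a compact oriented invariant submanifold $S\subset W$.

\subsection{Equivariant basic classes}
We use the Cartan differential $d-\iota_{Y^*}$. The equivariant Euler class of an oriented plane on which $Y^*$ rotates with speed $y$ is then $y/2\pi$. For an $L$-equivariant form $\alpha$ on $W$ let $c(\alpha,\vartheta)$ be the horizontal part of $\alpha(\Omega_\vartheta-\vartheta(X^*))$. This is Cartan's map, a multiplicative chain map to the $L$-basic forms with differential $d_X$. The map $c$ induced in cohomology is independent of $\vartheta$ and compatible with restriction to subgroups \cite[Chapter 5]{GS}. For $L=K$ we obtain
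$$
c:H_K(W)\to H_\fa(M,\F).
$$
It sends an invariant polynomial $p$ to the equivariant basic characteristic class $p(\Omega+L_X)$ of \cite{Toeben}. For a Killing foliation it is an isomorphism \cite[Section 4]{GT}.

Let $\cW_L$ be the Weyl group of $L$. Let $\Delta_L=e(\fl/\ft)/|\cW_L|\in S(\ft^*)$, where $\TT$ acts on $\fl/\ft$ as on the vertical tangent vectors of $\whM\to\whM/L$. We put $\cW=\cW_K$ and $\Delta=\Delta_K$.

\begin{lemma}\label{lem:abel}
For $\alpha\in H_L(W)$ we have $I^L(c(\alpha))=I(c(\Delta_L\alpha))$. Moreover $I(c(g\alpha))=0$ if $g\in S(\ft^*)$ has smaller degree than $\Delta_L$. The same holds for $I_S^L$ and $I_S$.
\end{lemma}
\begin{proof}
Represent $c(\alpha)$ by an $L$-basic form, and compute $c(g)$ with the $\ft$-component of an $L$-connection. Only the part of $c(g)$ of full degree along the fibers of $\whM/\TT\to\whM/L$ contributes to the integral. It vanishes if $\deg g<\deg\Delta_L$. For $g=\Delta_L$ it is the invariant form on the fiber with integral $\chi(L/\TT)/|\cW_L|=1$.
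\end{proof}

\section{Polynomial parts and Pfaffian classes}\label{sec:pfaffian}
\subsection{Polynomial parts}
Let $\fh$ be a Euclidean vector space. Let $R(\fh)$ be the space of rational functions on $\fh$ whose denominators are products of real linear forms. We call a function \emph{polar} if it is a linear combination of functions
$$
Y\mapsto\frac{g(p_{\fh'}Y)}{\mu_1(Y)\cdots\mu_n(Y)},\qquad n\geq1.
$$
Here $p_{\fh'}$ is the orthogonal projection onto a subspace $\fh'$, $g$ is a polynomial, and the $\mu_i$ are nonzero linear forms that vanish on $\fh'$.

\begin{prop}[\cite{GPZ}]\label{prop:GPZ}
The space $R(\fh)$ is the direct sum of the polynomials and the polar functions.
\end{prop}
In \cite{GPZ} this is stated for meromorphic germs with linear poles, and the denominator of a polar germ is a product of powers of independent linear forms. Expansion in partial fractions shows that the two notions of polar function agree. The decomposition constructed there keeps rational functions rational. We denote the projection onto the polynomials by $[\ \cdot\ ]_+$.

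\subsection{Admissible metrics and collapsing maps}
For a subspace $\fh\subset\ft$ let $W^\fh$ be its fixed point set. Put
$$
W_\fh=\{w\mid\ft_w=\fh\},\qquad D_\fh=\{w\mid\ft_w\subset\fh\}.
$$
The set $D_\fh$ is open. Let $\cH$ be the finite set of isotropy algebras of $\TT$ on $W$. The \emph{strata} are the components of the sets $W_\fh$ with $\fh\in\cH$.

A $\TT$-invariant transverse metric on $\whM$ defines a family $Q^0(Y,Y')=\langle Y^*,Y'^*\rangle$ of inner products on $\ft$, parametrized by $W$. It also defines the orthogonal $\TT$-connection $\vartheta^0$.

\begin{dfn}
The metric is \emph{admissible} if $Q^0|_\fh$ is locally constant on $W^\fh$ for every subspace $\fh\subset\ft$.
\end{dfn}
For Molino's standard metric $Q^0$ is constant, so admissible metrics always exist. We fix one. For each stratum it gives an inner product on the isotropy algebra, and polynomial parts will refer to this inner product.

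\begin{dfn}
A \emph{collapsing map} is the end $\hat f=\hat f_1$ of a homotopy of foliate $\TT$-equivariant maps $\hat f_t:\whM\to\whM$ with the following properties. We have $\hat f_0={\rm id}$. Each $\hat f_t$ covers a map $f_t$ of $W$ and induces isomorphisms on the spaces $\cV_u$. Finally, $f=f_1$ maps a neighborhood of $W^\fh$ into $W^\fh$, for every subspace $\fh\subset\ft$.
\end{dfn}
Collapsing maps exist by Proposition \ref{prop:collapse}. We fix one and put
$$
\vartheta=\hat f^*\vartheta^0,\qquad Q=f^*Q^0,\qquad \lambda_\fh=Q(\vartheta,\,\cdot\,)|_\fh,\qquad N_\fh=\text{interior of }f^{-1}(W^\fh).
$$
Thus $\vartheta$ is a connection, and $\lambda_\fh$ is the $\fh^*$-valued $1$-form with $\lambda_\fh(Y)=\hat f^*\langle Y^*,\,\cdot\,\rangle$. The set $N_\fh$ is an invariant neighborhood of $W^\fh$ on which $Q|_\fh$ is locally constant, and $N_\fh\cap N_{\fh'}=N_{\fh+\fh'}$.

\begin{lemma}\label{lem:tame}
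Let $\rho(u)\in N_\fh$ and $Y\in\fh$. Then there is $v\in\cV_u$ with $\vartheta(v)=Y$ and $\iota_vd\lambda_\fh=0$.
\end{lemma}
\begin{proof}
The map $\hat f$ sends a neighborhood of $u$ into the submanifold $\rho^{-1}(W^\fh)$. There $Y^*$ lies in $\cV$, and for $Y'\in\fh$ invariance and admissibility give
$$
\iota_{Y^*}d\langle Y'^*,\,\cdot\,\rangle=-d\,Q^0(Y',Y)=0 .
$$
Take the $v\in\cV_u$ with $d\hat f(v)=Y^*$.
\end{proof}

\subsection{Pfaffian classes}
Let $\fh\in\cH$, and let $\fm$ be its orthogonal complement in $\ft$ for the standard inner product of $\mathfrak{so}(q)$. The torus $\exp\fm$ acts locally freely on $D_\fh$. Choose an invariant $\fm$-valued $1$-form $\kappa_\fh$ on $D_\fh$ such that $\kappa_\fh(Y^*)$ is the $\fm$-component of $Y\in\ft$. Such forms exist near each orbit because $\ft_w\subset\fh$, and they can be glued with a partition of unity.

For a $\TT$-equivariant form $\gamma$ let $\gamma_\fh(Y)$, $Y\in\fh$, be the $\fm$-horizontal part of $\gamma(Y+d\kappa_\fh)$. This is again Cartan's map. It is a chain map to the $\fm$-basic forms with differential $d_\fh=d-\iota_{Y^*}$. On a stratum $S\subset W_\fh$ it induces an isomorphism
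$$
H_\TT(S)\cong S(\fh^*)\otimes H(S/\TT).
$$
We write $\gamma_S$ for the image of $\gamma|_S$. We orient the normal bundle of $S$ by a choice of signs for its weights, and we give $S$ the induced orientation. The Euler class $e_S$ of the normal bundle is invertible in $R(\fh)\otimes H(S/\TT)$.

Let $p_\fh:\ft\to\fh$ be the $Q$-orthogonal projection. It depends on the point of $W$. Over $D_\fh$ we put
$$
\theta_\fh=p_\fh(\vartheta-\kappa_\fh),\qquad \vartheta_\fh=\kappa_\fh+\theta_\fh .
$$
Then $\theta_\fh(Y^*)$ is the $\fh$-component of $Y\in\fh\oplus\fm$, so $\vartheta_\fh$ is a connection. Write the normalized volume element of $\TT$ as $\nu_\fm\wedge\nu_\fh$. On $N_\fh\cap D_\fh$ we define a power series in $\xi\in\fh^*$ by
\begin{equation}\label{eq:P}
P_\fh(\xi)=\rho_\#\big(\nu_\fh(\theta_\fh)\wedge e^{\langle\xi,\,d_X\theta_\fh\rangle}\big).
\end{equation}
At $X=0$ it is a polynomial, and its part of degree $m$ in $\xi$ is a form of degree $2m+\dim\fh-k$. In particular $P_0=0$ if $\fg\ne0$.

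\begin{lemma}\label{lem:P}
The form $P_\fh$ is closed and $\TT$-basic. It vanishes over $N_{\fh'}$ whenever $\fh'\not\subset\fh$. Consequently it extends by zero to $N_\fh$, and its restriction to $W_\fh$ has compact support.
\end{lemma}
\begin{proof}
We have $\theta_\fh=(Q|_\fh)^{-1}\lambda_\fh-p_\fh\kappa_\fh$, where $Q|_\fh$ is locally constant and $p_\fh\kappa_\fh$ is a form on $W$. For $Y\in\fh$ the vector $v$ of Lemma \ref{lem:tame} therefore satisfies $\iota_v\theta_\fh=Y$ and $\iota_vd_X\theta_\fh=0$. Let $Y$ run through a basis of $\fh$. By \eqref{eq:kill}, $\rho_\#$ annihilates every monomial in the components of $\theta_\fh$ and $d_X\theta_\fh$ whose degree in $\theta_\fh$ is less than $\dim\fh$. Applying $d_X$, or $\iota_Y$ with $Y\in\ft$, to the argument of $\rho_\#$ in \eqref{eq:P} produces only such monomials. So $P_\fh$ is closed and basic.

Let $\rho(u)\in N_\fh\cap N_{\fh'}=N_{\fh+\fh'}$ with $\fh'\not\subset\fh$. Choose $Y\neq0$ in $\fh+\fh'$ that is $Q$-orthogonal to $\fh$ at this point. Lemma \ref{lem:tame} for $\fh+\fh'$ gives $v\neq0$ with $\iota_v\lambda_\fh=0$ and $\iota_vd\lambda_\fh=0$. Then $\iota_v$ annihilates $\theta_\fh$ and $d_X\theta_\fh$, so $P_\fh$ vanishes at $\rho(u)$ by \eqref{eq:kill}. The last statement follows because these sets $N_{\fh'}$ cover $W\setminus D_\fh$.
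\end{proof}

For a polynomial $g$ on $\fh$ and a power series $P$ on $\fh^*$ we put $\langle g,P\rangle=g(\partial_\xi)P|_{\xi=0}$. For a $\TT$-equivariant form $\gamma$ on $W$ and a connection $\vartheta'$ we put
$$
J(\gamma,\vartheta')=\rho_\#\big(c(\gamma,\vartheta')\wedge\nu(\vartheta')\big)=\rho_\#\big(\gamma(d_X\vartheta')\wedge\nu(\vartheta')\big).
$$
Since $d_X\vartheta_\fh=d\kappa_\fh+d_X\theta_\fh$, we have on $N_\fh\cap D_\fh$
\begin{equation}\label{eq:J}
J(\gamma,\vartheta_\fh)=\big\langle\gamma_\fh\wedge\nu_\fm(\kappa_\fh),P_\fh\big\rangle .
\end{equation}
We use this equation to extend the left side by zero to $N_\fh$.

\begin{dfn}
The \emph{Pfaffian class} $\Pf_S$ of a stratum $S\subset W_\fh$ is the class of $P_\fh|_S$ in the compactly supported cohomology of $S/\TT$. For $\gamma\in S(\fh^*)\otimes H(S/\TT)$ we put
$$
\int_{S/\TT}\langle\gamma,\Pf_S\rangle=\int_S\big\langle\gamma\wedge\nu_\fm(\kappa_\fh),P_\fh\big\rangle .
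$$
\end{dfn}
Up to a constant factor, the right side is the integral over the orbifold $S/\TT$. If $S$ is compact, then \eqref{eq:J} shows that it equals the transverse integral $I_S(c(\gamma))$.

\begin{lemma}
The class $\Pf_S$ depends on the choices only through the inner products on the isotropy algebras.
\end{lemma}
\begin{proof}
Two admissible metrics that give the same inner products are joined by a segment of such metrics. The same is true for two choices of $\kappa_\fh$. Two collapsing maps $\hat f$ and $\hat f'$ are joined to $\hat f\circ\hat f'$ by the families $\hat f\circ\hat f'_t$ and $\hat f_t\circ\hat f'$. Each of these families maps a fixed neighborhood of $W^\fh$ into $W^\fh$. In every case the construction applies to $\whM\times[0,1]$. It gives a closed basic form with compact support on $S\times[0,1]$ that restricts to the two given forms at the ends.
\end{proof}

\section{Localization of equivariant basic classes}\label{sec:localization}
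The first theorem of the introduction follows from Lemma \ref{lem:abel} and the next result, applied to $\Delta\alpha$.

\begin{thm}\label{thm:main}
For every admissible metric and every $\alpha\in H_\TT(W)$ we have
$$
I(c(\alpha))=\sum_S\int_{S/\TT}\Big\langle\Big[\frac{\alpha_S}{e_S}\Big]_+,\ \Pf_S\Big\rangle .
$$
\end{thm}

\begin{proof}
We replace $\alpha$ by a cohomologous form $\beta$ whose integrand splits into one piece for each stratum. We then apply the Berline-Vergne formula to each piece and show that the error term is polar.

\emph{Step 1: Choices.} For $\fh\in\cH$ choose an invariant tubular neighborhood $r:U_\fh\to W^\fh$ with closure in $N_\fh$. We take it so thin that $r^{-1}(W^\fh\setminus W_\fh)$ lies in the union of the $N_{\fh'}$ with $\fh'\not\subset\fh$. Let $\psi_\fh$ be an invariant function with compact support in $U_\fh$ that equals $1$ near $W^\fh$. By Lemma \ref{lem:P}, $\supp\psi_\fh\cap\supp P_\fh$ is a compact subset of $r^{-1}(W_\fh)\subset D_\fh$.

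Over each component of $W^\fh$, split the normal bundle into complex bundles $E_i$ on which $\fh$ acts with nonzero weights $\mu_i$. Let $\{\varphi_i\}$ be an invariant partition of unity on $U_\fh\setminus W^\fh$ such that the $E_i$-component is nonzero on $\supp\varphi_i$.

Now choose invariant open sets $V_\fh$ with $W_\fh\subset V_\fh\subset N_\fh\cap D_\fh$ and the following properties.
\begin{enumerate}
\item[(a)] $\psi_\fh=1$ on $V_\fh$.
\item[(b)] $V_\fh\cap V_{\fh'}=\emptyset$ unless $\fh\subset\fh'$ or $\fh'\subset\fh$.
\item[(c)] If $\fh'\subset\fh$ and $\mu_i|_{\fh'}\ne0$, then $V_{\fh'}$ does not meet $\supp d\psi_\fh\cap\supp\varphi_i$.
\end{enumerate}
For (b), note that if $\fh$ and $\fh'$ are not comparable, then neither of $W_\fh$, $W_{\fh'}$ meets the closure of the other. So we can require the points of $V_\fh$ to be strictly closer to $W_\fh$ than to $W_{\fh'}$. For (c), note that the set in question is compact and disjoint from $W^{\fh'}$.

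Let $\{\chi_\fh\}$ be an invariant partition of unity subordinate to $\{V_\fh\}$. By (b), for each $w$ there is a largest $\fh$ with $w\in\supp\chi_\fh$. We call it $\fh(w)$.

\emph{Step 2: The form $\beta$.} Put
$$
A=\sum_\fh\chi_\fh\,p_\fh,\qquad\kappa=\sum_\fh\chi_\fh(1-p_\fh)\kappa_\fh .
$$
Then $\kappa(Y^*)=Y-AY$. So if $\vartheta'$ is a connection, then so is $\Lambda\vartheta'=A\vartheta'+\kappa$. Represent $\alpha$ by a closed form in the Weil model, and substitute $\Lambda a$ for the universal connection $a$. This substitution commutes with $d$ and with all $\iota_Y$, and it is homotopic to the identity by linear interpolation. We obtain a closed form $\beta$, cohomologous to $\alpha$, such that
\begin{equation}\label{eq:beta}
c(\beta,\vartheta')=c(\alpha,\Lambda\vartheta')
\end{equation}
for every connection $\vartheta'$ over an invariant open set. One returns to the Cartan model by setting $a=0$ and $da=Y$. This sends $\Lambda a$ to $\kappa$ and $d(\Lambda a)$ to $AY+dκ$. Hence $\beta(Y)$ is a polynomial in $AY$ with coefficients in $\Omega(W)$. Near any point $w$ we have $A=Ap_{\fh(w)}$, and therefore
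\begin{equation}\label{eq:reduced}
\beta(Y)\ \text{depends only on}\ p_{\fh(w)}Y\ \text{near}\ w.
\end{equation}

\emph{Step 3: Splitting the integrand.} We claim that in top degree
\begin{equation}\label{eq:split}
J(\beta,\vartheta)=\sum_{\fh\in\cH}\psi_\fh\,J(\beta,\vartheta_\fh).
\end{equation}
Fix $w$ and let $\fh_0=\fh(w)$, so that $w\in N_{\fh_0}\cap D_{\fh_0}$. If $\fh\supset\fh_0$, then $p_{\fh_0}\vartheta_\fh=p_{\fh_0}\vartheta$, so $\Lambda\vartheta_\fh=\Lambda\vartheta$ near $w$. By \eqref{eq:beta} the top degree parts satisfy
$$
J(\beta,\vartheta_\fh)=J(\beta,\vartheta)=J(\beta,\vartheta_{\fh_0})\quad\text{at}\ w .
$$
Now consider a term of \eqref{eq:split} with $w\in N_\fh$. If $\fh=\fh_0$, it equals the left side, by (a). If $\fh\not\supset\fh_0$, it vanishes, because $P_\fh=0$ on $N_{\fh_0}$. If $\fh\supsetneq\fh_0$, it is a multiple of $J(\beta,\vartheta_{\fh_0})$, and this vanishes because $P_{\fh_0}=0$ on $N_\fh$. The claim follows.

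\emph{Step 4: The term of a stratum.} Let $S\subset W_\fh$ be a stratum and $U=r^{-1}(S)$. We drop the index $\fh$ from $\psi$ and write $\nu_\fm$ for $\nu_\fm(\kappa_\fh)$. Let $\zeta$ be one of the Taylor coefficients of $P_\fh$. By \eqref{eq:J} and \eqref{eq:split} it suffices to prove the following identity of polynomials on $\fh$:
\begin{equation}\label{eq:goal}
\int_U\psi\,\beta_\fh\wedge\nu_\fm\wedge\zeta=\Big[\int_S\frac{\beta_S}{e_S}\wedge\nu_\fm\wedge\zeta\Big]_+ .
\end{equation}
Indeed, $\beta_S=\alpha_S$ in cohomology, and $\zeta|_S$ is closed and basic with compact support.

On the part of $U$ where the $E_i$-component is nonzero, let $\sigma_i$ be the $\fm$-horizontal part of an invariant angular form of $E_i$. Then $d_\fh\sigma_i=d\sigma_i-\mu_i(Y)$. On $U\setminus S$ we put
$$
b_0=\sum_i\varphi_i\frac{\sigma_i}{d_\fh\sigma_i},\qquad b=\frac{b_0}{d_\fh b_0}.
$$
This makes sense because $d_\fh b_0=1+\sum_i d\varphi_i\wedge\sigma_i/d_\fh\sigma_i$ is $1$ plus a nilpotent form. We have $d_\fh b=1$. At a point $w$, the form $b$ is a polynomial without constant term in those $1/\mu_i(Y)$ for which $w\in\supp\varphi_i$.

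The form $\beta_\fh\wedge(\psi+d\psi\wedge b)\wedge\zeta$ is $\fm$-basic and $d_\fh$-closed, and it has compact support in $U$. For generic $Y\in\fh$, the zero set of $Y^*$ on the orbifold $U/\exp\fm$ is $S/\exp\fm$. The Berline-Vergne formula for orbifolds \cite{BV,Meinrenken} expresses the integral of such a form as the integral over the zero set of its quotient by the Euler class. The multiplicities disappear when we integrate upstairs against $\nu_\fm$, and we get
$$
\int_U\psi\,\beta_\fh\wedge\nu_\fm\wedge\zeta+\int_U\beta_\fh\wedge d\psi\wedge b\wedge\nu_\fm\wedge\zeta=\int_S\frac{\beta_S}{e_S}\wedge\nu_\fm\wedge\zeta .
$$
The first term is a polynomial. We show that the second term is polar.

Let $w\in\supp d\psi\cap\supp\zeta$ and $\fh'=\fh(w)$. Since $w\in N_{\fh'}$, Lemma \ref{lem:P} gives $\fh'\subset\fh$. By \eqref{eq:reduced}, the value of $\beta_\fh(Y)$ at $w$ is a polynomial in $p_{\fh'}Y$. The restriction of $p_{\fh'}$ to $\fh$ is the orthogonal projection for the inner product of $S$, because $Q|_\fh$ is constant on $U$. By (c), all the $\mu_i$ that occur in $b$ at $w$ vanish on $\fh'$. So the value of the integrand at $w$ is polar. These values lie in a fixed finite-dimensional subspace of $R(\fh)$, so the integral is polar as well. Applying $[\ \cdot\ ]_+$ gives \eqref{eq:goal}.
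\end{proof}

\section{Bounded outer monodromy}\label{sec:bounded}
\subsection{Coadjoint stabilizers}
A subalgebra of $\fg$ is \emph{compactly embedded} if its adjoint action on $\fg$ is skew-symmetric for some inner product. The algebras $\fg_x$ have this property. If $\fs$ is a subalgebra and $\eta\in\fg^*$ is $\fs$-invariant, then $\eta([\cdot,\cdot])$ is a $2$-form on $\fg/\fs$. We denote its Pfaffian with respect to a fixed volume element by $\Pf(\eta)$. It is nonzero exactly when $\fg_\eta=\fs$.

\begin{lemma}\label{lem:lie}
Let $\fg$ be unimodular.
\begin{enumerate}
\item Let $\fs=\fg_\eta$ be abelian and compactly embedded. Then the Pfaffian of an $\fs$-invariant form depends only on its restriction to $\fs$, so it defines a nonzero polynomial $\Pf_\fs$ on $\fs^*$. Moreover, $\fs$ is maximal among the compactly embedded abelian subalgebras.
\item Every compactly embedded coadjoint stabilizer contains an abelian one.
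\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\fz$ be the centralizer of $\fs$. Restriction identifies $(\fg^*)^\fs$ with $\fz^*$. The action of $\fz$ on $\fg/\fs$ is traceless, so $\Pf$ is $\fz$-invariant. Where $\Pf\neq0$, the tangent space of the $\fz$-orbit has dimension $\dim\fz/\fs$ and annihilates $\fs$. It is thus the whole annihilator of $\fs$ in $\fz^*$. The derivative of $\Pf$ along this annihilator vanishes on a dense set, hence everywhere.

Let $\fs'\supset\fs$ be abelian and compactly embedded. Average $\eta$ over the closure of $\exp\ad\fs'$. This does not change $\eta|_\fs$, so the stabilizer of the average is still $\fs$. But this stabilizer contains $\fs'$.

(2) Let $\fg=\fg_\eta\oplus\fn$ be a $\fg_\eta$-invariant splitting. Extend a regular element $\eta'\in\fg_\eta^*$ by zero on $\fn$. The two summands are orthogonal for $(\eta+\varepsilon\eta')([\cdot,\cdot])$. For small $\varepsilon\neq0$ this form is nondegenerate on $\fn$, and its kernel on $\fg_\eta$ is a Cartan subalgebra of $\fg_\eta$.
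\end{proof}

\subsection{An adapted metric}
In this subsection and the next, $\F$ has bounded outer monodromy. We differentiate sections of $\cV$, and tensors on it, in the local trivializations given by the Molino fields. For a bilinear form $B$ on $\fg$ and $Z\in\fg$ we write $B_Z=B([Z,\cdot],\cdot)+B(\cdot,[Z,\cdot])$.

\begin{lemma}\label{lem:B}
There is a $K$-invariant basic metric $B$ on $\cV$ such that each directional derivative of $B$ has the form $B_Z$ for some $Z\in\fg$.
\end{lemma}
\begin{proof}
The group $G=\Int(\fg)K_0$ is a Lie subgroup of $\Aut(\fg)$ with finitely many components. Let $K_1\supset K_0$ be a maximal compact subgroup of $G$, and let $B_0$ be a $K_1$-invariant inner product on $\fg$. The group $\Int(\fg)$ acts transitively on $G/K_1$.

The transverse parallelism identifies $\cV$ with the pullback of a $K$-equivariant vector bundle on $W$. Since $G$ contains the monodromy group, continuation of Molino fields determines a $G$-orbit of frames at each $u\in\whM$. If $a$ is a basic section of $\cV$, then it commutes with the Molino fields, so $Z^*(a)=-[Z,a]$. Hence along a fiber of $\rho$ these frames change only by inner automorphisms. The fibers are connected, so we obtain a $K$-equivariant principal $G$-bundle over $W$.

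By a theorem of Abels \cite{Abels}, a smooth proper action of a Lie group with finitely many components admits a smooth equivariant map to the quotient of the group by a maximal compact subgroup. We apply this to the action of $G\times K$ on the total space. The result is a $K$-invariant reduction to $K_1$. Let $B$ be the metric defined by this reduction and $B_0$.
\end{proof}

We now use the $K$-invariant transverse metric obtained from Molino's metric by replacing its restriction to $\cV$ with $B$. The orthogonal complement of $\cV$ and the metric on it are left unchanged.

\begin{lemma}\label{lem:adapted}
This metric is admissible. Let $\fh\subset\ft$ and let $N$ be a component of $\rho^{-1}(W^\fh)$. Along $N$ the abelian subalgebra $j\fh\subset\fg$ changes by inner automorphisms. Moreover, let $u\in N$, $Y\in\fh$ and $\eta=B(j_uY,\,\cdot\,)$. Then $j\fh\subset\fg_\eta$, and for every $Z'\in\fg_\eta$ the form $\iota_{Z'^*}d\langle Y^*,\,\cdot\,\rangle$ vanishes on $T_uN$.
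\end{lemma}
\begin{proof}
Regard $a=jY$ and $\eta=B(a,\cdot)$ as functions on $N$. Modulo the leaves, $TN$ is spanned by the Molino fields and by the horizontal lifts $\tilde v$ of vector fields on $W^\fh$. The Molino fields preserve $Y^*$ and the metric, so
$$
Z^*(a)=-[Z,a],\qquad Z^*(B)=B_Z,\qquad Z^*(\eta)=\eta([Z,\cdot]).
$$
For $Y'\in\fh$ the field $Y'^*$ annihilates $a$ and $B$. Taking $Z=jY'$ shows that $j\fh$ is abelian, preserves $B$, and lies in $\fg_\eta$.

A lift $\tilde v$ commutes with $Y^*$ and with the Molino fields, so $\tilde v(a)=0$. Together with $Z^*(a)=-[Z,a]$ this proves the statement about inner automorphisms. It also shows that $\tilde v(B)$ is $j\fh$-invariant. Write $\tilde v(B)=B_Z$. By averaging we may assume that $Z$ commutes with $j\fh$. Then $\tilde v(\eta)=\eta([Z,\cdot])$. Hence
$$
\tilde v\big(Q^0(Y,Y)\big)=\tilde v(\eta(a))=\eta([Z,a])=0,
$$
and the metric is admissible.

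We have seen that every derivative of $\eta$ along $N$ has the form $\eta([Z,\cdot])$. If $Z'\in\fg_\eta$ at $u$, it follows that $d(\eta(Z'))=0$ on $T_uN$. By invariance, $\iota_{Z'^*}d\langle Y^*,\,\cdot\,\rangle=-d(\eta(Z'))$.
\end{proof}

\subsection{The smallest localizing set}
We call a stratum $S\subset W_\fh$ \emph{essential} if $j\fh$ is a coadjoint stabilizer. By Lemma \ref{lem:adapted} this does not depend on the point of $\rho^{-1}(S)$. We identify closed saturated subsets of $M$ with closed $K$-invariant subsets of $W$. The following is the precise form of the second theorem of the introduction.

\begin{thm}\label{thm:bounded}
Let $\F$ have bounded outer monodromy.
\begin{enumerate}
\item The essential strata are compact, and the union of their $K$-orbits is $\Sigma$.
\item For the metric above, $\Pf_S=0$ unless $S$ is essential. Hence for $\alpha\in H_K(W)$
$$
\int_\F c(\alpha)=\sum_{S\ \mathrm{essential}}I_S\Big(c\Big[\frac{(\Delta\alpha)_S}{e_S}\Big]_+\Big).
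$$
\item Every invariant open set that meets $\Sigma$ contains the support of a closed $K$-equivariant form $\alpha$ with $\int_\F c(\alpha)\neq0$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $S\subset W_\fh$ be essential. By Lemma \ref{lem:adapted}, $j\fh$ is a stabilizer over the whole component of $W^\fh$ that contains $S$. By the maximality in Lemma \ref{lem:lie}(1), the isotropy algebra equals $\fh$ on this component. So $S$ is the whole component. It clearly lies in $\Sigma$. Conversely, let $x\in\Sigma$. By Lemma \ref{lem:lie}(2), $\fg_x$ contains an abelian stabilizer. For a suitable frame $u$ at $x$ this stabilizer is contained in $j\ft_{\rho(u)}$, and by maximality it equals $j\ft_{\rho(u)}$.

(2) Let $S$ be inessential, $\rho(u)\in S$ and $Y\in\fh$. The point $\hat f(u)$ lies in the same component of $\rho^{-1}(W^\fh)$ as $u$. In the notation of Lemma \ref{lem:adapted} we therefore have $\fg_\eta\supsetneq j\fh$ at $\hat f(u)$. Choose $Z'\ne0$ in $\fg_\eta$ that is $B$-orthogonal to $j\fh$, and let $v\in\cV_u$ satisfy $d\hat f(v)=Z'^*$. Then $\iota_v\lambda_\fh=0$ and $\iota_vd\lambda_\fh(Y)=0$. For $\xi=Q(Y,\cdot)|_\fh$ the form $\langle\xi,\theta_\fh\rangle$ differs from $\lambda_\fh(Y)$ by a form on $W$. So $\iota_v$ annihilates the argument of $\rho_\#$ in \eqref{eq:P}, and $P_\fh(\xi)$ vanishes at $\rho(u)$. Every $\xi$ arises in this way. The formula follows from Theorem \ref{thm:main} and Lemma \ref{lem:abel}.

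(3) Put $X=0$. The given open set $O$ meets an essential stratum $S\subset W_\fh$. Since the Molino fields preserve $\theta_\fh$, we have
\begin{equation}\label{eq:kirillov}
d\theta_\fh(Z^*,Z'^*)=\theta_\fh([Z,Z']^*).
\end{equation}
Over $S$, the restriction of $\theta_\fh$ to $\fg$ is an invariant projection onto $j\fh\cong\fh$. So the part of $P_\fh|_S$ of form degree zero is a nonzero multiple of $\Pf_{j\fh}$.

Let $\alpha'$ be the product of three factors: a $\TT$-equivariant Thom form of $S$, the pullback of a top degree form on $S/\TT$ with nonzero integral, and a polynomial $g$ with $\langle g|_\fh,\Pf_{j\fh}\rangle\neq0$. The essential strata are compact and disjoint, so we can arrange that the support of $\alpha'$ lies in $O$ and meets no other essential stratum. Theorem \ref{thm:main} gives $I(c(\alpha'))\neq0$.

In compactly supported cohomology we have $H_{\TT,c}(O)=S(\ft^*)\otimes_{S(\ft^*)^\cW}H_{K,c}(O)$. The module $S(\ft^*)$ over $S(\ft^*)^\cW$ is generated by $\Delta$ and by polynomials $g_i$ of lower degree. Write $\alpha'=\Delta\alpha+\sum_i g_i\alpha_i$ accordingly. Lemma \ref{lem:abel} gives $\int_\F c(\alpha)=I(c(\alpha'))\ne0$.
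\end{proof}

\begin{cor}
Suppose that $\F$ has bounded outer monodromy and that no coadjoint stabilizer of $\fg$ is compactly embedded. Then all basic characteristic numbers of $\F$ vanish. This applies whenever $\fg$ is semisimple and has no compactly embedded Cartan subalgebra, for instance to $\fg=\mathfrak{sl}_n(\RR)$ with $n\geq3$.
\end{cor}

\begin{remark}\label{rem:killing}
Let $\F$ be Killing, so that $\fg=\fa$. We take $B$ constant. The essential strata are those with $j\fh=\fa$, and they lie over the closed leaves. On them $c$ substitutes $d\theta_\fh-j^{-1}X$ for $Y$. Derivatives of polar functions are polar, so $[\ \cdot\ ]_+$ commutes with this substitution. Thus Theorem \ref{thm:bounded} says that $\int_\F\omega=[F_\omega]_+$ for every $\omega\in H_\fa(M,\F)$. Here $F_\omega\in R(\fa)$ is the sum of the usual Atiyah-Bott-Berline-Vergne terms on the flag bundle. Apply this to $g\omega$, where $g\in S(\fa^*)$ is the denominator of $F_\omega$. We get $g\int_\F\omega=gF_\omega$, so the brackets can be dropped. Integration over the fibers of the flag bundle then yields the formula of \cite{Toeben,GNT}.
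\end{remark}

Suppose now that $\Sigma$ consists of finitely many leaf closures. Choose a point $x_i$ in each. Let $H_i\subset K$ be the isotropy group of a point of $W$ over $x_i$, and let $T_i\subset H_i$ be a maximal torus. Let $\fs_i\subset\fg_{x_i}$ be the corresponding Cartan subalgebra, with the inner product $B$. An element $Z\in\fs_i$ acts on $\fg$ by $\ad Z$ and on $\nu_i=\nu_{x_i}\F$ by $L_Z=[Z,\,\cdot\,]$. Since the leaf closure is isolated in $\Sigma$, we have $\nu_i^{\fs_i}=\fg^{\fs_i}/\fs_i$. We orient the spaces
$$
\nu_i=\nu_i^{\fs_i}\oplus\nu_i/\nu_i^{\fs_i},\qquad \fg/\fs_i=\nu_i^{\fs_i}\oplus\fg/\fg^{\fs_i}
$$
and their summands compatibly, keeping the given orientation of $\nu_i$. A Lebesgue measure on $\fs_i$ determines $\vol T_i$. Together with $Z_1\wedge\dots\wedge Z_k$ it also determines the volume element on $\fg/\fs_i$ that is used for $\Pf_{\fs_i}$.

\begin{cor}\label{cor:isolated}
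In this situation, every basic characteristic class $p(\Omega)$ of degree $q$ satisfies
$$
\int_\F p(\Omega)=\sum_i\frac{(-1)^{q/2}}{[N_{H_i}(T_i):T_i]\,\vol T_i}\ \Big\langle\Big[\frac{p(L_Z)\,e(\fg/\fg^{\fs_i})}{e(\nu_i/\nu_i^{\fs_i})}\Big]_+,\ \Pf_{\fs_i}\Big\rangle .
$$
Here $e$ denotes the product of the weights, each divided by $2\pi$.
\end{cor}
\begin{proof}
We drop the index $i$ and put $X=0$. Choose the point $w\in W$ so that $T\subset\TT$. Let $\fh$ be the Lie algebra of $T$ and let $L$ be its centralizer in $K$. The essential stratum through $w$ is $S=wL$.

By conjugacy of maximal tori in $H$ and in $L$, the group $\cW$ permutes the essential strata in $wK$ transitively. They all contribute equally, since $\cW$ changes $\Delta$ and the orientation of $\TT$ by the same sign. The stabilizer of $S$ comes from $N_H(T)L$, so their number is
$$
\frac{|\cW|}{|\cW_L|\,[N_H(T):H\cap L]} .
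$$
We have $\Delta=\frac{|\cW_L|}{|\cW|}\Delta_L\,e(\fk/\fl)$. The roots of $L$ vanish on $\fh$, so $[\ \cdot\ ]_+$ commutes with multiplication by $\Delta_L$. Also $H_L(S)=S(\fh^*)$. By Lemma \ref{lem:abel} the term of $S$ is
$$
\frac{|\cW_L|}{|\cW|}\,I^L_S(c(g)),\qquad g=\Big[\frac{p\;e(\fk/\fl)}{e_S}\Big]_+\in S(\fh^*).
$$
The transverse tangent space of $\rho^{-1}(S)/L$ is $\fg/\fs$. Equation \eqref{eq:kirillov} also holds for the $\fh$-component of an $L$-connection. Therefore the top degree part of $c(g)$ is $\langle g,\Pf_\fs\rangle$ times the volume element of $\fg/\fs$. The transverse integral of this volume element is $1/\vol(H\cap L)$, and $\vol(H\cap L)=[H\cap L:T]\vol T$. The product of these factors is the stated constant, up to its sign.

Finally, let $Y\in\fh$ and $Z=jY$. The action of $Y$ on $T_wW$ is induced by the linearization of $Y^*-Z^*$ at the frame $u$. This linearization acts by $L_Z$ on $\nu$ and by $\ad Z$ on $\cV_u=\fg$. Hence
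$$
e_S=\frac{e(\nu/\nu^\fs)\,e(\fk/\fl)}{e(\fg/\fg^\fs)}.
$$
In the frame $u$ the matrix of $L_Z$ is $-Y$, so $p(Y)=(-1)^{q/2}p(L_Z)$.
\end{proof}

\subsection{Examples}\label{sec:examples}
\begin{ex}
Suspend the action on $S^2$ of a surface group that maps densely to $\SO(3)$. The resulting foliation has no closed leaf, but its basic Euler number is nonzero. Here $\fg=\mathfrak{so}(3)$, every $\fg_x$ is a Cartan subalgebra, and $\Sigma=M$.
\end{ex}

The next example shows that Theorem \ref{thm:bounded} fails for unbounded outer monodromy, even if $\fg$ is abelian. It is modeled on Januszkiewicz's local torus actions without fixed points and with nonzero Pontryagin numbers, see \cite{CG}.

\begin{ex}
Let $F=\mathbb P(\mathcal O(1)\oplus\CC^2)$ over $S^2$. The circle $\RR/\ZZ$ acts on $F$ by scalar multiplication in $\mathcal O(1)$. On $\widetilde N=\RR\times\RR/\ZZ\times F$ consider the map $\tau$ and the action of $T^2=\RR^2/\ZZ^2$ given by
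$$
\tau(x,y,z)=(x+1,y,y\cdot z),\qquad (a,b)\cdot(x,y,z)=(x,y+a,b\cdot z).
$$
Conjugation by $\tau$ acts on $T^2$ as $U(a,b)=(a,a+b)$.

The quotient $N=\widetilde N/\tau$ is the bundle $\mathbb P(E\oplus\CC^2)$ over $S^2\times T^2$, where $E$ is a line bundle whose Chern class $\epsilon$ satisfies $\int\epsilon^2=\pm2$. The base is stably parallelizable. The stable vertical tangent bundle has Chern roots $t+\epsilon,t,t$, with $(t+\epsilon)t^2=0$. Hence $p_2(N)=t^4=\epsilon^2t^2$, and $\int_Np_2=\pm2$.

Let $M=(\widetilde N\times T^2)/(\tau,U)$, a compact manifold of dimension $10$. The orbits of the $\RR^2$-action $v\cdot(n,s)=(v\cdot n,s+\sqrt2\,v)$ descend to a foliation $\F$ of $M$ of codimension $8$. Its holonomy on the transversal $\widetilde N$ is generated by $\tau$ and a dense subgroup of $T^2$. Averaging a metric on $N$ over the local $T^2$-action shows that $\F$ is Riemannian. The Molino sheaf has stalk $\RR^2$ and monodromy $U$, so $\F$ is taut.

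The basic forms are the locally $T^2$-invariant forms on $N$. Since $\int_\F:H^8(M,\F)\to\RR$ is an isomorphism \cite{Sergiescu}, it is a nonzero multiple of $\int_N$. Thus $\int_\F p_2(\Omega)\neq0$. But $T^2$ has no fixed point on $\widetilde N$. So $\F$ has no closed leaf and $\Sigma$ is empty. In Theorem \ref{thm:main} the number comes entirely from strata with one-dimensional isotropy algebra.
\end{ex}

\appendix
\section{Existence of a collapsing map}
\begin{prop}\label{prop:collapse}
There is a collapsing map $\hat f:\whM\to\whM$.
\end{prop}
\begin{proof}
As $\fh$ runs through the subspaces of $\ft$, only finitely many different sets $W^\fh$ occur. Call them $W_1,\dots,W_m$. Each is a closed invariant submanifold. Choose an invariant tubular neighborhood of $W_i$, and a cut-off function $\chi$ of the radius that equals $1$ near zero. The formula $v\mapsto(1-t\chi(|v|))v$ defines an equivariant homotopy $f^i_t$ of $W$. It starts at the identity, and $f^i_1$ maps a neighborhood $O_i$ of $W_i$ into $W_i$. Put
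$$
f_t=f^1_t\circ\dots\circ f^m_t .
$$
Equivariant maps preserve every $W_i$. By continuity, $f^{i+1}_1\circ\dots\circ f^m_1$ therefore maps a neighborhood of $W_i$ into $O_i$. The map $f^i_1$ sends $O_i$ into $W_i$, and the remaining maps preserve $W_i$. So $f_1$ has the required property.

For Molino's complete $K$-invariant bundle-like metric on $\whM$, the map $\rho$ is a Riemannian submersion. Let $\hat f_t(u)$ be the horizontal lift of the path $t\mapsto f_t(\rho(u))$ that starts at $u$. This defines a smooth $\TT$-equivariant homotopy covering $f_t$. On a fiber $\rho^{-1}(w)$ it is the flow of the horizontal lift of a time-dependent vector field on $W$ that has $t\mapsto f_t(w)$ as an integral curve. Horizontal lifts are foliate. Hence $\hat f_t$ maps each fiber of $\rho$ diffeomorphically onto a fiber and takes leaves to leaves. So it is foliate and induces isomorphisms on the spaces $\cV_u$.
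\end{proof}

\begin{thebibliography}{GNT}
\bibitem[Ab]{Abels} H. Abels, \emph{Parallelizability of proper actions, global $K$-slices and maximal compact subgroups}, Math. Ann. 212 (1974), 1--19.
\bibitem[AB]{AB} M. F. Atiyah and R. Bott, \emph{The moment map and equivariant cohomology}, Topology 23 (1984), 1--28.
\bibitem[BV1]{BV} N. Berline and M. Vergne, \emph{Z\'eros d'un champ de vecteurs et classes caract\'eristiques \'equivariantes}, Duke Math. J. 50 (1983), 539--549.
\bibitem[BV2]{BV2} N. Berline and M. Vergne, \emph{Local Euler-Maclaurin formula for polytopes}, Mosc. Math. J. 7 (2007), 355--386.
\bibitem[Bo]{Bott} R. Bott, \emph{Vector fields and characteristic numbers}, Michigan Math. J. 14 (1967), 231--244.
\bibitem[CG]{CG} J. Cheeger and M. Gromov, \emph{Collapsing Riemannian manifolds while keeping their curvature bounded, I}, J. Differential Geom. 23 (1986), 309--346.
\bibitem[GNT]{GNT} O. Goertsches, H. Nozawa and D. T\"oben, \emph{Localization of Chern-Simons type invariants of Riemannian foliations}, Israel J. Math. 222 (2017), 867--920.
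\bibitem[GT]{GT} O. Goertsches and D. T\"oben, \emph{Equivariant basic cohomology of Riemannian foliations}, J. Reine Angew. Math. 745 (2018), 1--40.
\bibitem[GS]{GS} V. Guillemin and S. Sternberg, \emph{Supersymmetry and equivariant de Rham theory}, Springer, 1999.
\bibitem[GPZ]{GPZ} L. Guo, S. Paycha and B. Zhang, \emph{A conical approach to Laurent expansions for multivariate meromorphic germs with linear poles}, Pacific J. Math. 307 (2020), 159--196; arXiv:1501.00426.
\bibitem[LS]{LS} Y. Lin and R. Sjamaar, \emph{Cohomological localization for transverse Lie algebra actions on Riemannian foliations}, J. Geom. Phys. 158 (2020); arXiv:1806.01908.
\bibitem[Ma]{Martin} S. Martin, \emph{Symplectic quotients by a nonabelian group and by its maximal torus}, arXiv:math/0001002.
\bibitem[Me]{Meinrenken} E. Meinrenken, \emph{Symplectic surgery and the Spin$^c$-Dirac operator}, Adv. Math. 134 (1998), 240--277.
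\bibitem[Mo]{Molino} P. Molino, \emph{Riemannian foliations}, Progress in Mathematics 73, Birkh\"auser, 1988.
\bibitem[MW]{MW} C. C. Moore and J. A. Wolf, \emph{Square integrable representations of nilpotent groups}, Trans. Amer. Math. Soc. 185 (1973), 445--462.
\bibitem[Pa]{Paradan} P.-E. Paradan, \emph{Formules de localisation en cohomologie \'equivariante}, Compositio Math. 117 (1999), 243--293.
\bibitem[PT]{PT} J. Pommersheim and H. Thomas, \emph{Cycles representing the Todd class of a toric variety}, J. Amer. Math. Soc. 17 (2004), 983--994.
\bibitem[Se]{Sergiescu} V. Sergiescu, \emph{Cohomologie basique et dualit\'e des feuilletages riemanniens}, Ann. Inst. Fourier 35 (1985), 137--158.
\bibitem[T\"o]{Toeben} D. T\"oben, \emph{Localization of basic characteristic classes}, Ann. Inst. Fourier 64 (2014), 537--570; arXiv:1011.4826.
\end{thebibliography}

\end{document}
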